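\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}

\begin{document}

\title{Uniqueness of the block maxima likelihood estimator and the sharp condition on the block length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A generalized extreme value (GEV) distribution is fitted to $n$ maxima of blocks of length $m$, drawn from a distribution in a domain of attraction with index $\gamma_0>-1$. Dombry proved that some local maximum of the likelihood is consistent when $m/\log n\to\infty$. We prove that $\liminf m/\log n>0$ is enough, and that this condition is sharp: whenever it fails, there is a distribution for which the likelihood infinitely often has no local maximum at all. We also identify the consistent local maximum, still under the first order condition only. It is eventually the only one whose shape parameter is below a power of $n$, and it maximizes the likelihood over all shapes between $-1$ and that power. If the distribution function is H\"older continuous and the blocks are not extremely long, it is the only local maximum in the whole parameter space.
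\end{abstract}

\section{Introduction and results}
The likelihood of the three parameter GEV model is unbounded, so that maximum likelihood estimation in this model means looking for a local maximum. When the data are block maxima, the model is moreover only approximately true. Two questions follow: how long must the blocks be for a consistent local maximum to exist, and how can it be told apart from other local maxima?

For exact GEV samples, the asymptotic theory goes back to Smith \cite{S85} and was completed for $\gamma_0>-1/2$, on compact parameter sets, by B\"ucher and Segers \cite{BS17}. For block maxima, Dombry \cite[Theorem 2]{D15} obtained a strongly consistent local maximum when $\gamma_0>-1$ and $m/\log n\to\infty$. It is constructed by maximizing over a compact set that depends on the unknown parameters, and uniqueness is not addressed. The same growth condition is used in recent extensions to regression \cite{BSS25,V26}.

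The known uniqueness results need stronger assumptions. For $\gamma_0>-1/2$ and under a second order condition, Dombry and Ferreira \cite{DF19} prove asymptotic normality, and uniqueness in a shrinking neighborhood of the true parameter. Zhang and Shaby \cite{ZS22} study global optimality for exact GEV samples with $\gamma_0>-1/2$ (see Remark \ref{rk:range}). The closest result to ours is due to Carl, Padoan and Rizzelli \cite{CPR25}: with probability tending to one, the likelihood has a unique global maximizer over $-1/2<\gamma<n^q$, $q<1$, and this maximizer is asymptotically normal. They allow serial dependence, but assume $\gamma_0>-1/2$, a continuous distribution, and blocks so long that the bias is $O(n^{-1/2})$. These results leave room for other, lower, local maxima. Counting them is an old problem: for the three parameter Weibull model, Rockette, Antle and Klimko \cite{RAK74} conjectured that the likelihood never has more than two critical points. Here we count the local maxima for large samples, and we find the exact growth condition.

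Let us fix the notation. The extreme value distribution $G_\gamma$ has distribution function $F_\gamma(x)=\exp(-e^{-h_\gamma(x)})$ on $\{1+\gamma x>0\}$, where
\[
h_\gamma(x)=\gamma^{-1}\log(1+\gamma x),\qquad h_0(x)=x .
\]
All formulas are extended by continuity at $\gamma=0$. Let $(X_i)_{i\ge1}$ be i.i.d.\ with distribution function $F\in D(G_{\gamma_0})$, which means that $F^m(a_mx+b_m)\to F_{\gamma_0}(x)$ for some constants $a_m>0$ and $b_m$. Given a block length $m=m(n)$, put
\[
M_{k,m}=\max_{(k-1)m<i\le km}X_i,\qquad L_n(\theta)=\frac1n\sum_{k=1}^n\ell_\theta(M_{k,m}).
\]
Here $\theta=(\gamma,\mu,\sigma)\in\Theta=\bbR\times\bbR\times(0,\infty)$ and
\begin{equation}\label{eq:ell}
\ell_\theta(x)=-\log\sigma-(1+\gamma)y-w,\qquad y=h_\gamma\Big(\frac{x-\mu}\sigma\Big),\quad w=e^{-y},
\end{equation}
if $\sigma+\gamma(x-\mu)>0$, and $\ell_\theta(x)=-\infty$ otherwise. The function $L_n$ is smooth on the open set where it is finite. Following \cite{D15}, a \emph{maximum likelihood estimator} (MLE) is a point of this set at which $L_n$ has a local maximum.

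Our main result uses the growth condition
\begin{equation}\label{eq:growth}
\liminf_{n\to\infty}\frac{m(n)}{\log n}>0 .
\end{equation}

\begin{theorem}\label{theo1}
Let $F\in D(G_{\gamma_0})$ with $\gamma_0>-1$. Assume either \eqref{eq:growth}, or that $m(n)\to\infty$ and $F$ has a finite left endpoint. For every $q\in(0,1)$ there is $\kappa=\kappa(F,q)>0$ such that, with
\[
\Gamma_n=\min(n^q,e^{\kappa m(n)}),
\]
the following statements hold almost surely.
\begin{enumerate}
\item[(i)] For large $n$, there is exactly one MLE $\widehat\theta_n=(\widehat\gamma_n,\widehat\mu_n,\widehat\sigma_n)$ with $\widehat\gamma_n\le\Gamma_n$. It satisfies
\begin{equation}\label{eq:cons}
\widehat\gamma_n\to\gamma_0,\qquad\frac{\widehat\mu_n-b_m}{a_m}\to0,\qquad\frac{\widehat\sigma_n}{a_m}\to1 .
\end{equation}
\item[(ii)] For large $n$, $\widehat\theta_n$ is the unique maximizer of $L_n$ over $\{-1\le\gamma\le\Gamma_n\}$. For each $\varepsilon\in(0,1+\gamma_0)$ and large $n$, it is the only critical point of $L_n$ in $\{-1+\varepsilon\le\gamma\le\Gamma_n\}$.
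\item[(iii)] Suppose that \eqref{eq:growth} holds, that $F$ is H\"older continuous on $\bbR$ with some positive exponent, and that $\log m(n)=O(n^r)$ for some $r<1$. Then, for large $n$, $\widehat\theta_n$ is the only MLE in $\Theta$.
\end{enumerate}
\end{theorem}

Under \eqref{eq:growth}, $\Gamma_n$ grows at least like a power of $n$. Under the assumption $m/\log n\to\infty$ of \cite{D15}, we have $\Gamma_n=n^q$ for large $n$. The constant $\kappa$ need not be known: by (i), \emph{the local maximum with the smallest shape parameter} is strongly consistent, and this estimator depends on the data only. The continuity assumption in (iii) holds whenever $F$ has a bounded density.

The next result shows that \eqref{eq:growth} cannot be weakened.

\begin{theorem}\label{theo2}
Let $\gamma_0>-1$ and let $m(n)$ be any sequence for which \eqref{eq:growth} fails. There exists $F\in D(G_{\gamma_0})$, with a bounded density, such that
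\[
\limsup_{n\to\infty}\bbP[\text{there is no MLE in }\Theta]=1 .
\]
In particular, almost surely, no MLE exists for infinitely many $n$.
\end{theorem}

Thus, for each $\gamma_0>-1$, a sequence of block lengths yields consistent MLEs for all $F\in D(G_{\gamma_0})$ if and only if it satisfies \eqref{eq:growth}. This is true for weak as well as for strong consistency. The boundary case $\gamma_0=-1$ is not treated here.

\begin{remark}\label{rk:iid}{\rm
The almost sure statements are derived by the Borel--Cantelli lemma from the law of $(M_{k,m})_{k\le n}$ for each $n$, so the dependence between different values of $n$ plays no role. Taking $F=F_{\gamma_0}$ and $m(n)=n$, and using max-stability, we get a statement on exact GEV samples: if $\gamma_0>-1$, the likelihood almost surely has exactly one local maximum in $\Theta$ for large $n$. To our knowledge, even this case is new.}
\end{remark}

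\begin{remark}\label{rk:range}{\rm
The maximality in (ii) does not extend to $\gamma<n-1$. Let $Z_1<\dots<Z_n$ be an ordered i.i.d.\ sample from $G_{\gamma_0}$, $\gamma_0>0$. Take $\gamma=n-1$, optimize the scale for a given left endpoint, and let this endpoint increase to $Z_1$. The log-likelihood tends to
\[
\log\frac n{n-1}-1-\frac1{n-1}\sum_{k\ge2}\log(Z_k-Z_1).
\]
Since $Z_1>-1/\gamma_0$, the lower limit of this quantity is almost surely at least $-1-\gamma_0\gamma_E+\log\gamma_0$, with $\gamma_E$ Euler's constant. By Fatou's lemma, the upper limit of the log-likelihood at the consistent MLE is at most $-1-(1+\gamma_0)\gamma_E$. The latter is smaller if $\gamma_0>e^{-\gamma_E}\approx0.56$. For such $\gamma_0$, the range $\gamma<n-1$ in the main theorem of the arXiv version of \cite{ZS22} therefore has to be reduced.}
\end{remark}

Wald's method, used in \cite{D15}, compares values of the likelihood and so cannot detect secondary maxima. We classify instead the possible limits of solutions of the likelihood equations. Several tools are borrowed. The reduction to a profile in the endpoint is standard for the Weibull model \cite{RAK74,GHJ94}. Deducing uniqueness from the sign of the Hessian at critical points \cite{MSS81} and counting sign changes \cite{KS66} are classical techniques. That a growth condition serves to keep all block maxima above a fixed level is noted in \cite{BS18,BSS25}.

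Section 2 describes the likelihood equations and the empirical distribution of the block maxima. Theorems \ref{theo1} and \ref{theo2} are proved in Sections 3 and 4. The estimates that rely on regular variation are proved in the Appendix.

\section{Preliminaries}
\subsection{The GEV likelihood equations}
In this subsection the sample is arbitrary, and $\bbP_n$ denotes the average over it. We call the quantities $y$ in \eqref{eq:ell} the \emph{residuals}, and $w$ always stands for $e^{-y}$. We write $x_\pm=\max(\pm x,0)$. Define
\[
g_\gamma(y)=\int_0^ye^{-\gamma t}dt,\qquad A_\gamma(y)=\int_0^yg_\gamma(t)dt,\qquad B_\gamma(y)=2\int_0^yg_\gamma(t)^2dt .
\]
The index and the argument are often omitted. From $g'=1-\gamma g$ we get
\begin{equation}\label{eq:ident}
g=y-\gamma A,\qquad g^2=2A-\gamma B .
\end{equation}
The function $A_\gamma$ is nonnegative and strictly convex. Its value $A_\gamma(y)$ decreases with $\gamma$ if $y\ge0$, and increases with $\gamma$ if $y\le0$. We will compare it with
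\begin{equation}\label{eq:A}
\begin{gathered}
A_{-1}(y)=e^y-1-y,\qquad A_0(y)=y^2/2,\qquad A_1(y)=e^{-y}-1+y,\\
A_\varepsilon(y)\ge\varepsilon^{-1}(y-1/\varepsilon)_+\quad(\varepsilon>0).
\end{gathered}
\end{equation}
Finally, for $u\in\bbR^3$, let
\begin{align*}
S_\gamma(y)&=(1-w)A-g=(1+\gamma-w)A-y,\\
Q_{\gamma,u}(y)&=-w(u_1A-u_2y+u_3)^2-u_2^2+2u_1u_2g+u_1^2\big(g^2-(1-w)B\big).
\end{align*}

On $\{\sigma-\gamma\mu>0\}$ we use the coordinates
\[
\alpha=\frac1{\sigma-\gamma\mu},\qquad\tau=\gamma\alpha,\qquad b=-h_\gamma(-\mu/\sigma).
\]
The map $\theta\mapsto(\tau,\alpha,b)$ is a diffeomorphism onto $\bbR\times(0,\infty)\times\bbR$, and
\begin{equation}\label{eq:chart}
y=\alpha h_\tau(x)-b,\qquad\ell_\theta(x)=\log\alpha-\log(1+\tau x)-y-w .
\end{equation}

\begin{lemma}\label{lem:score}
A point $\theta$ of finite log-likelihood is critical if and only if
\begin{align}
\bbP_n[w]&=1,\label{E1}\\
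\bbP_n[y(1-w)]&=1,\label{E2}\\
\bbP_n[S_\gamma(y)]&=0.\label{E3}
\end{align}
At a critical point, the Hessian is the form $u\mapsto\bbP_n[Q_{\gamma,u}(y)]$ in suitable coordinates. The derivative with respect to $\mu$ vanishes if and only if
\begin{equation}\label{E4}
\bbP_n[w^{1+\gamma}]=(1+\gamma)\bbP_n[w^\gamma].
\end{equation}
Equation \eqref{E4} implies $0<1+\gamma\le\max w$ and, if $\gamma>0$, $\bbP_n[w^{1+\gamma}]^{1/(1+\gamma)}\le1+\gamma$.
\end{lemma}

\begin{proof}
An increasing affine change of the data and of $(\mu,\sigma)$ preserves the residuals and adds a constant to the log-likelihood. We may thus assume $\theta=(\gamma,0,1)$. Differentiate along $(\tau,\alpha,b)=(\gamma+tu_1,1+tu_2,tu_3)$ at $t=0$. From $h_\tau(x)=\int_0^x(1+\tau s)^{-1}ds$ and $x/(1+\gamma x)=g(y)$ we get $\partial_\tau h=-A$ and $\partial^2_\tau h=B$. Hence
\begin{gather*}
\dot y=-u_1A+u_2y-u_3,\qquad\ddot y=u_1^2B-2u_1u_2A,\\
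\dot\ell=u_2-u_1g-(1-w)\dot y,\qquad\ddot\ell=-u_2^2+u_1^2g^2-w\dot y^2-(1-w)\ddot y .
\end{gather*}
This gives \eqref{E1}--\eqref{E3}. It also gives the Hessian, once $\bbP_n[(1-w)A]$ is replaced by $\bbP_n[g]$ using \eqref{E3}. Equation \eqref{E4} follows from $\partial_\mu\ell_\theta=(1+\gamma-w)w^\gamma/\sigma$, and the last bound from $\bbP_n[w^\gamma]\le\bbP_n[w^{1+\gamma}]^{\gamma/(1+\gamma)}$.
\end{proof}

Note that $y(1-w)$ is nonnegative and tends to infinity with $|y|$. The next lemma compares two solutions of the first two equations.

\begin{lemma}\label{lem:comp}
Let $Z$ be a nondegenerate random variable with values in an interval, and let $y_1,y_2$ be continuous, strictly increasing functions on this interval. Put $w_i=e^{-y_i}$. Assume that all $y_i$, $w_i$ and $y_iw_j$, evaluated at $Z$, are integrable, and that $\bbE[w_i]=\bbE[y_i(1-w_i)]=1$ for $i=1,2$. Then $y_1-y_2$ is not strictly monotone.
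\end{lemma}

\begin{proof}
By symmetry, suppose that $y_1-y_2$ is strictly increasing. Since $1-w_2$ is strictly increasing and centered, $\bbE[(y_1-y_2)(1-w_2)]>0$. The centered function $w_2-w_1$ has the sign of $y_1-y_2$, so it passes from negative to positive values at some point $z_0$. Hence
\[
\bbE[y_1(w_2-w_1)]=\bbE[(y_1-y_1(z_0))(w_2-w_1)]\ge0 .
\]
Adding the two inequalities gives $\bbE[y_1(1-w_1)]>\bbE[y_2(1-w_2)]$, a contradiction.
\end{proof}

\subsection{Normalized block maxima and their empirical distribution}
Let $V(t)=F^\leftarrow(e^{-1/t})$, with $F^\leftarrow$ the quantile function. Since $(V(m)-b_m)/a_m\to0$, we may take $b_m=V(m)$ without affecting \eqref{eq:cons}. Put
\[
Z_k=\frac{M_{k,m}-b_m}{a_m},\quad1\le k\le n,
\]
and let $Z_{\min}$, $Z_{\max}$ be the smallest and largest of these values. Until the end of Section 3, $\bbP_n$ refers to this sample, and $\widetilde L_n(\theta)=\bbP_n[\ell_\theta]$. As
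\[
L_n(\gamma,\mu,\sigma)=\widetilde L_n\big(\gamma,(\mu-b_m)/a_m,\sigma/a_m\big)-\log a_m,
\]
it is enough to study $\widetilde L_n$, for which \eqref{eq:cons} means convergence to $\theta_0=(\gamma_0,0,1)$.

Let $x^-<0<x^+$ be the endpoints, possibly infinite, of $G_{\gamma_0}$. When $Z_{\min}<0<Z_{\max}$, the coordinates \eqref{eq:chart} cover all points where $\widetilde L_n$ is finite, and these are the points with
\[
\tau\in I_n=(-1/Z_{\max},-1/Z_{\min}).
\]
The following lemma, proved in the Appendix, contains all the probabilistic input for Theorem \ref{theo1} (i) and (ii).

\begin{lemma}\label{lem:emp}
Under the assumptions of Theorem \ref{theo1}, there are $\kappa=\kappa(F,q)>0$, $s>1$ and $c,C>0$ such that the following holds almost surely.
\begin{enumerate}
\item[(a)] $\bbP_n\Rightarrow G_{\gamma_0}$, $Z_{\min}\to x^-$ and $Z_{\max}\to x^+$. For large $n$, $Z_{\max}-Z_{\min}\le n^C$.
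\item[(b)] The sequences $\bbP_n[\log^2(1+Z_+)]$ and $\bbP_n[e^{rZ_-}]$, for each $r>0$, are bounded. If $\gamma_0\le0$, so is $\bbP_n[Z_+^2]$.
\item[(c)] For large $n$, there are numbers $\xi_1,\dots,\xi_n\ge0$ and sets $J^\pm\subset\{1,\dots,n\}$ with
\[
\bbP_n[e^{c\xi}]\le C,\qquad|J^+|\le2\sqrt n,\qquad|J^-|\le2n\Gamma_n^{-s},
\]
such that $Z_k\le0$ for $k\in J^-$ and, for all $\tau\in I_n$,
\begin{align*}
-\log(1+\tau Z_k)&\le\xi_k\quad\text{if }\tau<0,\ k\notin J^+,\\
|\log(1+\tau Z_k)|&\le\xi_k\quad\text{if }\tau>0,\ k\notin J^-.
\end{align*}
\end{enumerate}
\end{lemma}

From now on we fix an outcome for which these conclusions hold, and $n$ is large. Constants may depend on the outcome. By (a), the endpoints of $I_n$ converge to $\min(\gamma_0,0)$ and $\max(\gamma_0,0)$.

We use Fatou's lemma in the following form, which follows from Skorokhod's representation. Let $\nu_n\Rightarrow\nu$, and suppose that for $\nu$-almost every $x$ we have $f_n(x_n)\to f(x)$ whenever $x_n\to x$. If $f_n\le C$ holds $\nu_n$-almost everywhere, then $\limsup\nu_n[f_n]\le\nu[f]$. If the $f_n$ are uniformly integrable under the $\nu_n$, then $\nu_n[f_n]\to\nu[f]$.

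\subsection{The profile likelihood}
Maximizing $\widetilde L_n$ over $b$ gives
\begin{equation}\label{eq:Lambda}
\Lambda(\tau,\alpha)=\log\alpha-(\alpha+\tau)\bbP_n[h_\tau]-\log\bbP_n[e^{-\alpha h_\tau}]-1 .
\end{equation}
Keeping only the term of $Z_{\min}$ in the last average, we obtain
\begin{equation}\label{eq:Lbound}
\Lambda(\tau,\alpha)\le\log(n\alpha)-(\alpha+\tau)D(\tau)-\log(1+\tau Z_{\min}),
\end{equation}
where $D(\tau)=\bbP_n[h_\tau]-h_\tau(Z_{\min})>0$. In particular $\Lambda\to-\infty$ as $\alpha\to0$ or $\alpha\to\infty$, locally uniformly in $\tau\in I_n$.

By \eqref{eq:chart}, the Hessian of $\widetilde L_n$ in $(\alpha,b)$ is negative definite. So for each $\tau\in I_n$ there is a unique maximizer $(\alpha(\tau),b(\tau))$. It is smooth in $\tau$ and characterized by \eqref{E1} and \eqref{E2}. The critical points of $\widetilde L_n$ correspond one to one to those of the profile $\Pi_n(\tau)=\Lambda(\tau,\alpha(\tau))$, and a strict local maximum of $\widetilde L_n$ gives a strict local maximum of $\Pi_n$.

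\begin{lemma}\label{lem:mono}
The shape $\gamma(\tau)=\tau/\alpha(\tau)$ is strictly increasing on $I_n$.
\end{lemma}

\begin{proof}
Suppose $\tau_1<\tau_2$ and $\gamma(\tau_1)\ge\gamma(\tau_2)$. Since $\gamma(\tau)$ has the sign of $\tau$, these four numbers are all positive or all negative. On $[Z_{\min},Z_{\max}]$, the two residual functions have derivatives
\[
y_i'(x)=\frac1{\gamma(\tau_i)}\,\frac{\tau_i}{1+\tau_ix},
\]
and $\tau/(1+\tau x)$ increases strictly with $\tau$. So $y_1'<y_2'$ in the positive case and $y_1'>y_2'$ in the negative case. Both contradict Lemma \ref{lem:comp}.
\end{proof}

\section{Proof of Theorem \ref{theo1}}
The main step is the following classification of critical points.

\begin{proposition}\label{prop:key}
For $n$ in an infinite set, let $\theta_n$ be a critical point of $\widetilde L_n$ with shape $\gamma_n\le\Gamma_n$. If all the $\theta_n$ are local maxima, or if $\liminf\gamma_n>-1$, then $\theta_n\to\theta_0$.
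\end{proposition}

Its proof needs two lemmas. The first excludes large shapes, and the second solves the limiting likelihood equations.

\begin{lemma}\label{lem:large}
For $n$ in an infinite set, let $\theta_n$ satisfy \eqref{E1} and \eqref{E4}, with $\gamma_n\to\infty$ and $\gamma_n\le\Gamma_n$. Then $\bbP_n[y(1-w)]\to0$.
\end{lemma}

\begin{proof}
Write $(\tau,\alpha,b)$ for the coordinates of $\theta_n$, so that $\tau>0$ and $y=\gamma_n^{-1}\log(1+\tau Z)-b$. For $1\le r<s$, H\"older's inequality and Lemma \ref{lem:score} give
\begin{equation}\label{eq:bad}
\bbP_n[w^r1_{J^-}]\le(1+\Gamma_n)^r(2\Gamma_n^{-s})^{1-r/(1+\gamma_n)}\to0 .
\end{equation}
Outside $J^-$ we have $|y+b|\le\xi/\gamma_n$, and $\bbP_n[e^{2\xi/\gamma_n}]\to1$ by Jensen's inequality. So \eqref{E1} reads $e^b(1+o(1))+o(1)=1$, whence $b\to0$. Outside $J^-$,
\[
y(1-w)\le e^{2|y|}-1\le e^{2|b|+2\xi/\gamma_n}-1,
\]
and the average of the right side tends to $0$. On $J^-$ we have $w\ge e^b\ge1/2$, so $y(1-w)\le C_rw^r$ for any fixed $r\in(1,s)$. We conclude with \eqref{eq:bad}.
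\end{proof}

\begin{lemma}\label{lem:pop}
Let $Z\sim G_{\gamma_0}$, let $\tau$ lie in the closed interval between $0$ and $\gamma_0$, and let $\alpha>0$, $b\in\bbR$, $\gamma=\tau/\alpha$. Suppose that $y=\alpha h_\tau(Z)-b$ satisfies $\bbE[w]=\bbE[y(1-w)]=1$. If $\tau=\gamma_0$, then $(\alpha,b)=(1,0)$. If $\tau\ne\gamma_0$, then $|\gamma|<|\gamma_0|$ and $\gamma_0\bbE[S_\gamma(y)]\in(0,+\infty]$.
\end{lemma}

\begin{proof}
The variable $Y=h_{\gamma_0}(Z)$ is standard Gumbel. With $W=e^{-Y}$, integration by parts gives
\begin{equation}\label{eq:stein}
\bbE[(1-W)f(Y)]=\bbE[f'(Y)]
\end{equation}
whenever $f$ and $f'$ are $O(e^{cY})$ at $+\infty$ for some $c<1$, and $O(e^{W/2})$ at $-\infty$. In particular $\bbE[W]=\bbE[Y(1-W)]=1$. If $\tau=\gamma_0$, then $y=\alpha Y-b$. Lemma \ref{lem:comp} forces $\alpha=1$, and then $b=0$.

Now let $\tau\ne\gamma_0$, so that $\gamma_0\ne0$ and $\rho=\tau/\gamma_0\in[0,1)$. We regard all quantities as functions of $Y\in\bbR$. The slope of $y$ is
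\[
\phi=\frac{dy}{dY}=\frac\alpha{\rho+(1-\rho)e^{-\gamma_0Y}} .
\]
If $|\gamma|\ge|\gamma_0|$, then $\phi<\alpha/\rho=\gamma_0/\gamma\le1$, so $y-Y$ is strictly decreasing, contrary to Lemma \ref{lem:comp}. Hence $|\gamma|<|\gamma_0|$. As $\gamma\gamma_0\ge0$, we also have $\gamma>-1$.

If $\tau=0$ and $\gamma_0\ge1/2$, then $y$ is bounded below and $\bbE[y^2]=\infty$, so $\bbE[S_0(y)]=+\infty$ and we are done. In all other cases, the functions integrated below have the growth allowed in \eqref{eq:stein}. Indeed, $y$ and $1/\phi$ behave as follows. If $\gamma_0>0$, then at $-\infty$ we have $y=O(1)$ and $1/\phi=O(W^{\gamma_0})$; at $+\infty$, $1/\phi$ is bounded and $y$ is $O(Y)$, or $O(e^{\gamma_0Y})$ when $\tau=0$. If $\gamma_0<0$, then at $+\infty$ we have $y=O(1)$ and $1/\phi=O(e^{|\gamma_0|Y})$; at $-\infty$, $1/\phi$ is bounded and $y=O(W^{|\gamma_0|})$.

Put
\[
d=\phi'/\phi=\gamma_0-\gamma\phi,\qquad p=1+d-\phi,\qquad v=\phi w,\qquad\delta=p+v-W .
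\]
Applying \eqref{eq:stein} to $f=\chi(y)/\phi$ yields
\[
\bbE[(1-w)\chi(y)-\chi'(y)]=-\bbE[\chi(y)\delta/\phi].
\]
Take $\chi(y)=1$, $y$ and $A_\gamma(y)$. With $\omega=-\gamma_0\delta/\phi$, we get
\begin{equation}\label{eq:orth}
\bbE[\omega]=\bbE[\omega y]=0,\qquad\bbE[\omega A_\gamma(y)]=\gamma_0\bbE[S_\gamma(y)].
\end{equation}

We now count the sign changes of $\omega$. The function $d=\gamma_0(1-\rho\phi/\alpha)$ has the sign of $\gamma_0$, and $|d|\le|\gamma_0|$. Moreover
\[
p'=-(1+\gamma)\phi d,\qquad p''=p'(d-\gamma\phi),\qquad v'=v(d-\phi)=v(p-1).
\]
Thus $(e^Y\delta)'=e^YH$ with $H=p(1+v)+p'$. At a zero of $H$, the number $p=(1+\gamma)\phi d/(1+v)$ has the sign of $\gamma_0$, and substituting $p'=-p(1+v)$ gives
\[
H'/p=-v\phi-d-(1+v)(1+v-\gamma\phi).
\]
The right side is negative. For $\gamma_0<0$, this follows from $-d<1$ and $\gamma\le0$. For $\gamma_0>0$, it follows from $d>0$ and
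\[
1+v-\gamma\phi=\frac\phi p\big((1+\gamma)d-\gamma p\big)=\frac\phi p(\gamma_0-\gamma)>0 .
\]
So $\gamma_0H$ has a negative derivative at each of its zeros, and has at most one zero. Consequently $\gamma_0e^Y\delta$ is either strictly monotone, or strictly increasing and then strictly decreasing.

By \eqref{eq:orth}, $\omega$ is orthogonal to all affine functions of $y$, so it changes sign at least twice. It therefore has exactly two zeros, with signs $+,-,+$. Subtract from the strictly convex function $A_\gamma(y)$ the affine function of $y$ that agrees with it at these two zeros. The difference has the same signs as $\omega$, so $\bbE[\omega A_\gamma(y)]>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
It is enough to show that every subsequence has a further subsequence tending to $\theta_0$, and we extract subsequences freely. In this proof, $(\tau_n,\alpha_n,b_n)$ denotes the coordinates \eqref{eq:chart} of $\theta_n$. By Lemmas \ref{lem:score} and \ref{lem:large}, $(\gamma_n)$ is bounded. We may assume that $\gamma_n\to\gamma\in[-1,\infty)$, that $\tau_n\to\tau$ with $\tau$ between $0$ and $\gamma_0$, and that either $\tau_n>0$ for all $n$ or $\tau_n\le0$ for all $n$.

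\medskip\noindent{\bf Step 1: compactness.}
By \eqref{E2}, the empirical laws of the residuals are tight. Fix $z\in(0,x^+)$. The residual is an increasing function of the observation, and the proportions of observations below $0$ and above $z$ are bounded away from zero. So the values $-b_n$ and $\alpha_nh_{\tau_n}(z)-b_n$ of this function at $0$ and $z$ are bounded. We may thus assume $b_n\to b$ and $\alpha_n\to\alpha\in[0,\infty)$. Then $\tau=\gamma\alpha$, and the law of the residuals converges to that of $\alpha h_\tau(Z)-b$, where $Z\sim G_{\gamma_0}$.

\medskip\noindent{\bf Step 2: $\bbP_n[wy^2]$ is bounded and $y_+$ is uniformly integrable.}
Suppose first that $\tau>0$. Then $\gamma>0$, and Lemma \ref{lem:score} bounds a moment of $w$ of order greater than $1$. Also $y_+\le C+C\log(1+Z_+)$, and Lemma \ref{lem:emp}(b) applies.

Suppose next that $\gamma_0\le0$ and $\tau_n>0$. Then $y_+\le C+CZ_+$, so $\bbP_n[y_+^2]$ is bounded. Comparing $A_{\gamma_n}$ with $A_0$, we find $S_{\gamma_n}\le y^2/2$ for $y\ge0$ and $S_{\gamma_n}\le C-wy^2/4$ for $y\le0$. So \eqref{E3} bounds $\bbP_n[wy^2]$.

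In the remaining cases, either $\tau_n\le0$, and then $w\le Ce^{CZ_-}$, or $\gamma_0>0=\tau$, and then $w$ is bounded because $Z_{\min}$ is. Hence $\bbP_n[w^r]$ is bounded for every $r>0$, and only $y_+$ has to be controlled. We distinguish three cases.

\emph{Case $\gamma>0$.} Here $\tau=0$ and so $\alpha=0$. The limit law of $w$ is a point mass, located at $1$ by \eqref{E1}. Passing to the limit in \eqref{E4} gives $1=1+\gamma$, so this case does not occur.

\emph{Case $-1<\gamma\le0$.} Equation \eqref{E3} reads $(1+\gamma_n)\bbP_n[A]=\bbP_n[wA]+\bbP_n[y]$. We have $wA\le1+w^2$ by \eqref{eq:A}, and $\bbP_n[y]=1+\bbP_n[yw]\le2$ by \eqref{E2}. So $\bbP_n[A]\le C$. For each $\varepsilon>0$ we eventually have $\gamma_n\le\varepsilon$, and then \eqref{eq:A} gives $\bbP_n[(y-1/\varepsilon)_+]\le C\varepsilon$. This proves uniform integrability.

\emph{Case $\gamma=-1$.} By assumption the $\theta_n$ are then local maxima. We may assume $-1<\gamma_n\le-1/2$. Let $R=\bbP_n[w^{\gamma_n}]$. By Jensen's inequality and tightness, $\bbP_n[w^{1+\gamma_n}]\to1$. So \eqref{E4} gives $R\sim1/(1+\gamma_n)\to\infty$. Since $g=(w^{\gamma_n}-1)/|\gamma_n|$ and $\max w^{\gamma_n}\le nR$,
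\[
\bbP_n[g]\ge R-1,\qquad\bbP_n[g^2]\le4(nR^2+1).
\]
For $y\ge0$, \eqref{eq:ident} gives $A\le4w^{\gamma_n}$ and $0\le B\le g^2/|\gamma_n|$, whence
\[
wA^2\le16w^{\gamma_n},\qquad g^2-(1-w)B\ge-2(1+\gamma_n)g^2 .
\]
For $y\le0$ we have $|g|\le2$, $A\le2|y|$ and $|B|\le8|y|$. Take $u=(K/R,1,0)$ with $K>0$ fixed. These bounds give
\[
0\ge\bbP_n[Q_{\gamma_n,u}]\ge2K-C-CK^2n(1+\gamma_n)-o(1),
\]
with $C$ independent of $K$. Choosing $K=C$ shows that $\liminf n(1+\gamma_n)>0$. Hence $\max w^{\gamma_n}\le nR=O(n^2)$, that is, $\max y=O(\log n)$. Outside $J^+$, Lemma \ref{lem:emp}(c) gives $y\le|b_n|+2\xi$. Therefore $\bbP_n[y_+^2]\le C+Cn^{-1/2}\log^2n$, which is bounded.

\medskip\noindent{\bf Step 3: identification of the limit.}
By Step 2, $w$ and $y(1-w)$ are uniformly integrable. So the limit residual $\alpha h_\tau(Z)-b$ satisfies $\bbE[w]=\bbE[y(1-w)]=1$. No constant satisfies both equations, so $\alpha>0$ and Lemma \ref{lem:pop} applies. If $\tau=\gamma_0$, it gives $\theta_n\to\theta_0$. We exclude the two other possibilities.

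Suppose $0\le\tau<\gamma_0$. Since $Z_{\min}\to-1/\gamma_0$, the residuals are uniformly bounded below. For $y\ge\log4$ and large $n$, \eqref{eq:A} gives
\[
S_{\gamma_n}(y)\ge(\gamma+1/2)A_{\gamma+1/4}(y)-y\ge-C .
\]
Fatou's lemma and \eqref{E3} yield $\bbE[S_\gamma(y)]\le0$, contrary to Lemma \ref{lem:pop}.

Suppose $\gamma_0<\tau\le0$. Since $Z_{\max}\to-1/\gamma_0$, the residuals are uniformly bounded above. For $y\le-\log4$ and large $n$, we have $S_{\gamma_n}(y)\le-2A_{-1}(y)-y\le2$. Fatou's lemma now yields $\bbE[S_\gamma(y)]\ge0$, again contrary to Lemma \ref{lem:pop}.
\end{proof}

The next two lemmas provide nondegeneracy and existence. The first also covers $\gamma_0\le-1/2$, where the Fisher information is infinite.

\begin{lemma}\label{lem:hess}
If $\theta_n$ are critical points of $\widetilde L_n$ and $\theta_n\to\theta_0$ along an infinite set, then the Hessian at $\theta_n$ is negative definite for large $n$ in this set.
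\end{lemma}

\begin{proof}
Choose $c\in(0,1)$ and $c'>0$ with $-c<\gamma_0<c'$, and let $\gamma\in[-c,c']$. For $0<t<y$, the ratio $g_\gamma(t)/g_\gamma(y)$ increases with $\gamma$. Also $g_\gamma(-t)=-g_{-\gamma}(t)$. Hence, for $y>0$,
\[
\frac{B_\gamma(y)}{g_\gamma(y)^2}\ge\frac{B_{-c}(y)}{g_{-c}(y)^2},\qquad\frac{-B_\gamma(-y)}{g_\gamma(-y)^2}\ge\frac{B_{-c'}(y)}{g_{-c'}(y)^2}.
\]
As $y\to\infty$, the right sides tend to $1/c>1$ and $1/c'>0$. Since $1-w$ tends to $1$ at $+\infty$ and to $-\infty$ at $-\infty$, there are $\eta,K>0$ such that $(1-w)B\ge(1+2\eta)g^2$ for $|y|\ge K$. It follows that
\begin{equation}\label{eq:Qbound}
Q_{\gamma,u}(y)\le C-\eta u_1^2g^2\qquad\text{for all }y\in\bbR,\ \gamma\in[-c,c'],\ \|u\|=1 .
\end{equation}

If the lemma fails, there are unit vectors $u^{(n)}\to u$ with $\bbP_n[Q_{\gamma_n,u^{(n)}}]\ge0$ along a subsequence. The law of the residuals tends to that of a standard Gumbel variable $Y$. By \eqref{eq:Qbound} and Fatou's lemma, $\bbE[Q_{\gamma_0,u}(Y)]\ge0$.

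If $\gamma_0\le-1/2$ and $u_1\ne0$, then $\bbE[g^2]=\infty$, and \eqref{eq:Qbound} shows that this expectation is $-\infty$. If $\gamma_0>-1/2$, then \eqref{eq:stein} gives $\bbE[(1-W)B]=2\bbE[g^2]$. In this case, and also when $u_1=0$,
\[
\bbE[Q_{\gamma_0,u}(Y)]=-\bbE[W(u_1A-u_2Y+u_3)^2]-\bbE[(u_2-u_1g)^2]<0 .
\]
Each case gives a contradiction.
\end{proof}

\begin{lemma}\label{lem:exist}
For large $n$, $\widetilde L_n$ attains its supremum over $\{-1\le\gamma\le\Gamma_n\}$, and every maximizer satisfies $-1<\gamma<\Gamma_n$.
\end{lemma}

\begin{proof}
For $\gamma=-1$, that is $\alpha=-\tau$, formula \eqref{eq:Lambda} gives
\[
\Lambda=-1-\log(1/|\tau|-\bbP_n[Z])\le\ell_n^*:=-1-\log(Z_{\max}-\bbP_n[Z]).
\]
We first show that the supremum exceeds $\ell_n^*$ for large $n$. If $\gamma_0\ge0$, then $Z_{\max}-\bbP_n[Z]\ge Z_{\max}\bbP_n[Z\le0]\to\infty$, so $\ell_n^*\to-\infty$. On the other hand, $\widetilde L_n(\gamma_0/2,0,1)$ is bounded below by Lemma \ref{lem:emp}(a,b). If $\gamma_0<0$, let $Z\sim G_{\gamma_0}$. By Lemma \ref{lem:emp}(a,b),
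\[
\ell_n^*\to-1-\log(x^+-\bbE[Z])=\bbE[\ell_{\theta^*}(Z)],\qquad\theta^*=(-1,\bbE[Z],x^+-\bbE[Z]).
\]
This is less than $\bbE[\ell_{\theta_0}(Z)]$, by positivity of the Kullback--Leibler divergence. The same lemma gives $\widetilde L_n(\gamma_0,\mu,1)\to\bbE[\ell_{(\gamma_0,\mu,1)}(Z)]$ for every $\mu>0$. As $\mu\downarrow0$, this limit tends to $\bbE[\ell_{\theta_0}(Z)]$ by monotone convergence of $y$ and $w$. The claim follows.

Now fix a large $n$ and take a maximizing sequence of pairs $(\tau,\alpha)$ with $-\alpha\le\tau\le\Gamma_n\alpha$. By \eqref{eq:Lbound}, the supremum is attained unless $\tau$ accumulates at an endpoint of $I_n$.

Suppose that $\tau$ tends to the left endpoint. Then $\bbP_n[h_\tau]$ and $D(\tau)$ tend to $+\infty$, so \eqref{eq:Lbound} forces $\alpha+\tau\to0$. Dropping the nonpositive term $-(\alpha+\tau)\bbP_n[h_\tau]$ in \eqref{eq:Lambda} gives $\limsup\Lambda\le\ell_n^*$, which is impossible.

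Suppose that $\tau$ tends to the right endpoint, so that $T=-\log(1+\tau Z_{\min})\to\infty$. Let $j$ be the number of indices $k$ with $Z_k=Z_{\min}$. By Lemma \ref{lem:emp}(c) they all lie in $J^-$, so $j(1+\Gamma_n)<n$ for large $n$. We have $\tau D(\tau)=(1-j/n)T+O(1)$. For large $T$, the right side of \eqref{eq:Lbound} is decreasing in $\alpha\ge\tau/\Gamma_n$. Thus
\[
\Lambda\le\big(1-(1+1/\Gamma_n)(1-j/n)\big)T+O(1)\to-\infty,
\]
which is also impossible.

So maximizers exist, and they have $\gamma>-1$. At a maximizer with $\gamma=\Gamma_n$, we are free to vary $b$ or $\mu$, and to increase $\alpha$. This gives \eqref{E1}, \eqref{E4} and $\bbP_n[y(1-w)]\ge1$. By Lemma \ref{lem:large}, this happens for finitely many $n$ only.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo1} (i) and (ii)]
Let $\widetilde\theta_n$ be a maximizer given by Lemma \ref{lem:exist}. Like every such maximizer, it is a local maximum, so $\widetilde\theta_n\to\theta_0$ by Proposition \ref{prop:key}. Fix $\varepsilon\in(0,1+\gamma_0)$. It remains to exclude that, for infinitely many $n$, there is a critical point $\theta_n'\ne\widetilde\theta_n$ with $\gamma_n'\le\Gamma_n$ which is a local maximum or satisfies $\gamma_n'\ge-1+\varepsilon$.

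In that case $\theta_n'\to\theta_0$ by Proposition \ref{prop:key}. By Lemma \ref{lem:hess}, $\widetilde\theta_n$ and $\theta_n'$ give two distinct strict local maxima of $\Pi_n$. Between them $\Pi_n$ has a local minimum, which corresponds to a critical point $\theta_n''$ of $\widetilde L_n$. By Lemma \ref{lem:mono}, the shape of $\theta_n''$ lies between those of $\widetilde\theta_n$ and $\theta_n'$, so it tends to $\gamma_0$. Proposition \ref{prop:key} and Lemma \ref{lem:hess} then show that $\theta_n''$ gives a strict local maximum of $\Pi_n$ for large $n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo1} (iii)]
For large $n$, $\widehat\theta_n$ is the MLE of smallest shape, whatever the value of $q$. We may therefore take $q>r$, so that $\log(nm)=o(\Gamma_n)$.

Let $\nu$ be the H\"older exponent of $F$. The probability that two of the $n$ block maxima are within distance $t$ is at most $Cn^2mt^\nu$, which is summable for $t=(n^4m)^{-1/\nu}$. Also $|\log a_m|=O(\log m)$ by regular variation. Relabel the sample so that $Z_1<\dots<Z_n$, and put $\Delta_k=Z_k-Z_1$. Together with Lemma \ref{lem:emp}(a), we get almost surely
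\begin{equation}\label{eq:gaps}
\max_{k\ge2}|\log\Delta_k|=O(\log(nm))=o(\Gamma_n).
\end{equation}

Consider, for infinitely many $n$, a critical point with $\gamma>\Gamma_n$. We show that it is not a local maximum for large $n$. Let $\zeta>0$ be the distance from the fitted left endpoint $\mu-\sigma/\gamma$ to $Z_1$. With $t_k=\log(\Delta_k+\zeta)$ and $\beta=\gamma^{-1}\log(\sigma/\gamma)$, we have
\[
y_k=t_k/\gamma-\beta,\qquad\widetilde L_n=-\log\gamma-\frac1n\sum_{k=1}^n(t_k+y_k+w_k).
\]
By \eqref{eq:gaps}, $0\le y_k-y_2\le\gamma^{-1}\log(\Delta_k/\Delta_2)\to0$ uniformly in $k\ge2$. Equation \eqref{E2} gives $(w_1-1)\log w_1\le n$, so $w_1=o(n)$. Then \eqref{E1} shows that $y_k\to0$ uniformly in $k\ge2$, and \eqref{E2} shows that $w_1\to\infty$. Since $1+\Delta_2/\zeta=(w_1/w_2)^\gamma$, we eventually have $\zeta\le e^{-\gamma}\Delta_2$. It follows that $t_k=o(\gamma)$ uniformly in $k\ge2$, that $\beta\to0$, and that $y_1+\beta=O(\log n)=o(\gamma)$.

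Now vary $\gamma$ while keeping $y_1$ and $\beta$ fixed. This defines a smooth curve in $\Theta$, on which $\zeta=e^{\gamma(y_1+\beta)}$ and $t_1$ is linear in $\gamma$. At the critical point, uniformly in $k\ge2$, the derivatives along the curve satisfy
\[
|t_k'|+|t_k''|=O(\gamma^2e^{-\gamma}),\qquad y_k'=o(\gamma^{-1}),\qquad y_k''=o(\gamma^{-2}).
\]
The second derivative of $\widetilde L_n$ along the curve is therefore
\[
\frac1{\gamma^2}-\frac1n\sum_{k\ge2}\big(t_k''+(1-w_k)y_k''+w_k(y_k')^2\big)=\frac{1+o(1)}{\gamma^2}>0 .
\]
So there is eventually no MLE with $\gamma>\Gamma_n$, and (i) concludes the proof.
\end{proof}

\section{Proof of Theorem \ref{theo2}}
We first show that a single very low observation destroys all local maxima.

\begin{lemma}\label{lem:outlier}
For each $n\ge3$ there is $\varepsilon_n>0$ such that no sample $x_1<x_2\le\dots\le x_n$ with $x_n-x_2\le\varepsilon_n(x_2-x_1)$ admits an MLE.
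\end{lemma}

\begin{proof}
Fix $n$, and suppose that there is a sequence of samples admitting MLEs along which $(x_n-x_2)/(x_2-x_1)\to0$. By \eqref{E2} the residuals are bounded. By \eqref{E1} and Lemma \ref{lem:score}, $-1<\gamma\le n-1$. So $(\gamma,y_1,\dots,y_n)$ converges along a subsequence. The limit still satisfies \eqref{E1}--\eqref{E3} and $\bbP_n[Q_{\gamma,u}]\le0$ for all $u$.

Each sample is an increasing affine image of the points $z_k=\int_0^{y_k}e^{\gamma t}dt$. Hence $y_2=\dots=y_n$ in the limit, and $y_1<y_2$ by \eqref{E1} and \eqref{E2}. By Lemma \ref{lem:score}, the limit sample $(z_k)$ has a critical point at $(\gamma,0,1)$ with negative semidefinite Hessian.

For this two-valued sample, vary $\gamma$ and adjust $(\mu,\sigma)$ so that both residuals stay fixed. Then $\sigma=(z_2-z_1)/\int_{y_1}^{y_2}e^{\gamma t}dt$. By \eqref{eq:ell}, the log-likelihood along this curve is $\log\int_{y_1}^{y_2}e^{\gamma t}dt$ plus an affine function of $\gamma$. Its second derivative is the variance of a nondegenerate distribution, hence positive. This is a contradiction.
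\end{proof}

\begin{proof}[Proof of Theorem \ref{theo2}]
Choose $n_j\uparrow\infty$ such that, with $m_j=m(n_j)$, the numbers $s_j=(\log n_j)/(2m_j)$ are at least $1$ and increase strictly to infinity. Let $K\ge1$ be a nondecreasing step function on $[1,\infty)$, to be chosen below, and put
\[
T(s)=\frac{1-s^{-\gamma_0}}{\gamma_0}\quad(0<s\le1),\qquad T(s)=\exp\Big(\int_1^sK(t)dt\Big)-1\quad(s\ge1).
\]
Let $F$ be the distribution function of $-T(E)$, with $E$ standard exponential. It equals $F_{\gamma_0}$ on $[0,\infty)$, so $F\in D(G_{\gamma_0})$. Its density at $-T(s)$ is $e^{-s}/T'(s)\le1$.

The block maxima are $-T(W_k/m)$, with $W_1,\dots,W_n$ i.i.d.\ standard exponential. Let $W'$ be the second largest of the $W_k$. With probability tending to one,
\[
W'\ge\tfrac12\log n,\qquad\max_kW_k\ge W'+1/n,\qquad\min_kW_k\ge n^{-2}.
\]
Take $n=n_j$ and put $R=1+T(W'/m_j)$. On this event $R\ge1$, and the ordered block maxima satisfy
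\[
x_2-x_1\ge R\big(e^{K(s_j)/(n_jm_j)}-1\big),\qquad x_n-x_2\le R\big(1+|T(n_j^{-2}m_j^{-1})|\big).
\]
Choose the values $K(s_j)$ so large that these bounds imply $x_n-x_2\le\varepsilon_{n_j}(x_2-x_1)$. By Lemma \ref{lem:outlier}, the probability that no MLE exists tends to one along $(n_j)$. The last assertion of the theorem follows from $\bbP[\limsup E_n]\ge\limsup\bbP[E_n]$, valid for any events $E_n$.
\end{proof}

\appendix
\section*{Appendix: Proof of Lemma \ref{lem:emp}}
We may assume $X_i=F^\leftarrow(U_i)$ with $U_i$ i.i.d.\ uniform. Then
\[
Z_k=V_m(Y_k),\qquad V_m(y)=\frac{V(me^y)-V(m)}{a_m},
\]
where for each $n$ the variables $Y_1,\dots,Y_n$ are i.i.d.\ standard Gumbel. The fourth moment bound and the Borel--Cantelli lemma give
\begin{equation}\label{eq:lln}
\frac1n\sum_{k=1}^nf(Y_k)\to\bbE[f(Y_1)]\quad\text{a.s.,\quad whenever }\bbE[f(Y_1)^4]<\infty .
\end{equation}

There is $x_0\in\bbR$ such that, almost surely,
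\begin{equation}\label{eq:floor}
\min_{k\le n}M_{k,m}\ge x_0\quad\text{for large }n.
\end{equation}
This is obvious if the left endpoint is finite. Under \eqref{eq:growth}, we eventually have $m\ge c_0\log n$ for some $c_0>0$. Choosing $x_0$ with $F(x_0)\le e^{-3/c_0}$ gives $nF(x_0)^m\le n^{-2}$, and \eqref{eq:floor} follows. In the rest of the proof, only \eqref{eq:floor} and $m\to\infty$ are used.

\medskip\noindent{\bf Bounds on $V_m$.}
The function $V_m$ is nondecreasing and $V_m(0)=0$. Convergence of the quantile functions of the normalized maxima gives $V_m(y)\to(e^{\gamma_0y}-1)/\gamma_0$ locally uniformly. With $a(t)=a_{\lfloor t\rfloor}$, it follows that $(V(tx)-V(t))/a(t)\to(x^{\gamma_0}-1)/\gamma_0$ for $x>0$. Hence $a$ is regularly varying with index $\gamma_0$, and $V(t)/a(t)\to1/\gamma_0$ if $\gamma_0>0$ \cite[Theorems B.2.1 and B.2.2]{dHF06}.

For $\eta>0$, the function $V(te^\eta)-V(t)$ is thus regularly varying with index $\gamma_0$. As in \cite{D15}, we use Potter's bounds \cite[Proposition B.1.9]{dHF06}. For $\eta,\varepsilon>0$, they provide $C$ and $t_0=t_0(\eta,\varepsilon)$ such that, for $m\ge t_0$ and $me^y\ge t_0$,
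\begin{equation}\label{eq:potter}
C^{-1}e^{\gamma_0y-\varepsilon|y|}\le V_m(y+\eta)-V_m(y)\le Ce^{\gamma_0y+\varepsilon|y|}.
\end{equation}
We claim that for every $\varepsilon>0$ there is $C$ such that, almost surely, for large $n$ and all $k\le n$,
\begin{equation}\label{eq:Zbound}
(Z_k)_+\le Ce^{((\gamma_0)_++\varepsilon)(Y_k)_+},\qquad(Z_k)_-\le Ce^{((\gamma_0)_-+\varepsilon)(Y_k)_-}.
\end{equation}
If $me^{Y_k}\ge t_0(1,\varepsilon/2)=:t_1$, this follows by summing \eqref{eq:potter} over unit steps between $0$ and $Y_k$. Otherwise $m<t_1e^{(Y_k)_-}$, and \eqref{eq:floor} gives
\[
0\le-Z_k\le-V_m(\log(t_1/m))+|V(t_1)-x_0|/a_m\le Cm^{(\gamma_0)_-+\varepsilon},
\]
which proves the claim.

\medskip\noindent{\bf Proof of (a) and (b).}
By \eqref{eq:lln}, the empirical law of the $Y_k$ tends almost surely to the Gumbel law, so $\bbP_n\Rightarrow G_{\gamma_0}$. This implies $\limsup Z_{\min}\le x^-$ and $\liminf Z_{\max}\ge x^+$, which settles the infinite endpoints. If $\gamma_0>0$, then
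\[
Z_{\min}\ge(x_0-V(m))/a_m\to-1/\gamma_0 .
\]
If $\gamma_0<0$, then \eqref{eq:potter} and dominated convergence give
\[
Z_{\max}\le\sum_{i\ge0}\big(V_m(i+1)-V_m(i)\big)\to-1/\gamma_0 .
\]
Almost surely $\max_k|Y_k|\le3\log n$ for large $n$, so \eqref{eq:Zbound} gives the bound on the range. Statement (b) follows from \eqref{eq:Zbound} and \eqref{eq:lln}, applied for integer $r$, with $\varepsilon<1/8$ chosen so that $(\gamma_0)_-+\varepsilon<1$. Such a choice is possible because $\gamma_0>-1$.

\medskip\noindent{\bf Proof of (c).}
Choose $q<q_1<q_2<1$ and put
\[
\eta=\log\frac{q_2}{q_1},\qquad s=\frac{q_1}q,\qquad\kappa=\frac{e^{-\eta}}{s\,t_0(\eta,1)},\qquad\lambda_n=s\log\Gamma_n=\min\Big(q_1\log n,\frac{e^{-\eta}m}{t_0(\eta,1)}\Big).
\]
Define
\[
J^+=\{k:Y_k>\tfrac12\log n\},\qquad J^-=\{k:Y_k<-\log\lambda_n\}.
\]
Since $\lambda_n\to\infty$, we have $Z_k\le0$ on $J^-$ for large $n$. The cardinalities are binomial, with $\bbE|J^+|\le\sqrt n$ and $\bbE|J^-|=n\Gamma_n^{-s}\ge n^{1-q_1}$. Chernoff's inequality and the Borel--Cantelli lemma give the stated bounds on $|J^\pm|$. Moreover, almost surely for large $n$,
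\[
\max_kY_k\ge\tfrac12\log n+1,\qquad\min_kY_k\le-\log(q_2\log n),
\]
because these inequalities fail with probabilities at most $e^{-\sqrt n/e}$ and $e^{-n^{1-q_2}}$.

If $k\notin J^+$ and $Z_k>0$, then $Y_k>0$ and $Y_k+1\le\max_iY_i$. So \eqref{eq:potter} gives
\[
Z_{\max}-Z_k\ge V_m(Y_k+1)-V_m(Y_k)\ge C^{-1}e^{-C|Y_k|}.
\]
For $\tau\in I_n$ with $\tau<0$, this and \eqref{eq:Zbound} yield
\[
\frac1{1+\tau Z_k}\le1+\frac{Z_k}{Z_{\max}-Z_k}\le Ce^{C|Y_k|}.
\]
If $\tau<0$ and $Z_k\le0$, the left side is at most $1$.

If $k\notin J^-$, then $Y_k-\eta\ge\min_iY_i$ and $me^{Y_k-\eta}\ge t_0(\eta,1)$, by the definition of $\lambda_n$. So
\[
Z_k-Z_{\min}\ge V_m(Y_k)-V_m(Y_k-\eta)\ge C^{-1}e^{-C|Y_k|}.
\]
For $\tau\in I_n$ with $\tau>0$, and $Z_k<0$, we obtain
\[
1\le\frac1{1+\tau Z_k}\le1+\frac{|Z_k|}{Z_k-Z_{\min}}\le Ce^{C|Y_k|}.
\]
If $\tau>0$ and $Z_k\ge0$, then $1\le1+\tau Z_k\le Ce^{C|Y_k|}$, since $\tau\le|\gamma_0|+1$ for large $n$.

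The required inequalities thus hold with $\xi_k=C(1+|Y_k|)$ for a large enough constant $C$. By \eqref{eq:lln}, $\bbP_n[e^{c\xi}]$ has a finite deterministic limit when $cC<1/4$. \qed

\begin{thebibliography}{99}
\bibitem{BS17} A. B\"ucher and J. Segers. On the maximum likelihood estimator for the generalized extreme-value distribution. \emph{Extremes} 20 (2017), 839--872.
\bibitem{BS18} A. B\"ucher and J. Segers. Maximum likelihood estimation for the Fr\'echet distribution based on block maxima extracted from a time series. \emph{Bernoulli} 24 (2018), 1427--1462.
\bibitem{BSS25} A. B\"ucher, J. Segers and T. Staud. Consistency of M-estimators for non-identically distributed data: the case of fixed-design distributional regression. arXiv:2511.11067, 2025.
\bibitem{CPR25} D. L. Carl, S. A. Padoan and S. Rizzelli. Asymptotic theory for the likelihood-based block maxima method in time series. arXiv:2506.17448, 2025.
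\bibitem{D15} C. Dombry. Existence and consistency of the maximum likelihood estimators for the extreme value index within the block maxima framework. \emph{Bernoulli} 21 (2015), 420--436. Preprint version: arXiv:1301.5611.
\bibitem{DF19} C. Dombry and A. Ferreira. Maximum likelihood estimators based on the block maxima method. \emph{Bernoulli} 25 (2019), 1690--1723.
\bibitem{GHJ94} E. Gourdin, P. Hansen and B. Jaumard. Finding maximum likelihood estimators for the three-parameter Weibull distribution. \emph{J. Global Optim.} 5 (1994), 373--397.
\bibitem{dHF06} L. de Haan and A. Ferreira. \emph{Extreme Value Theory: An Introduction}. Springer, 2006.
\bibitem{KS66} S. Karlin and W. J. Studden. \emph{Tchebycheff Systems: With Applications in Analysis and Statistics}. Interscience, 1966.
\bibitem{MSS81} T. M\"akel\"ainen, K. Schmidt and G. P. H. Styan. On the existence and uniqueness of the maximum likelihood estimate of a vector-valued parameter in fixed-size samples. \emph{Ann. Statist.} 9 (1981), 758--767.
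\bibitem{RAK74} H. Rockette, C. Antle and L. A. Klimko. Maximum likelihood estimation with the Weibull model. \emph{J. Amer. Statist. Assoc.} 69 (1974), 246--249.
\bibitem{S85} R. L. Smith. Maximum likelihood estimation in a class of nonregular cases. \emph{Biometrika} 72 (1985), 67--90.
\bibitem{V26} L. M. Vidagbandji, A. Berred, C. Bertelle and L. Amanton. Existence and consistency of weighted maximum likelihood estimator for extreme quantile regression. arXiv:2610.07344, 2026.
\bibitem{ZS22} L. Zhang and B. A. Shaby. Uniqueness and global optimality of the maximum likelihood estimator for the generalized extreme value distribution. \emph{Biometrika} 109 (2022), 853--864. arXiv:2008.06400.
\end{thebibliography}

\end{document}
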